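\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vcd}{VC-dim}
\newcommand{\Sam}{\mathrm{\bf Samp}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\uS}{\underline{S}}

\begin{document}

\centerline{\bf\Large Proper labeled sample compression}
\centerline{\bf\Large can require twice the VC-dimension}

\bigskip\medskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract}
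We show that, for every $d\ge 2$ and every prescribed amount of side information, there is a concept class of VC-dimension $d$ all of whose proper labeled sample compression schemes have size at least $2d-1$. Thus the strong form of the sample compression conjecture, which Chepoi, Knauer, and Philibert proved for complexes of oriented matroids, is false in general. We also construct classes of VC-dimension $D$ in which every proper scheme must keep some sample of $2D-O(\log D)$ examples in its entirety. This answers a question of Moran in the negative. The classes in the first result are sets of regions of hyperplane arrangements in $\R^d$. For such classes, and more generally for semialgebraic classes with $d$ real parameters, we show that $2d-1$ examples and a bounded amount of side information always suffice.}

\section{Introduction}

\subsection{General setting}
A sample compression scheme, in the sense of Littlestone and Warmuth~\cite{LiWa}, replaces a labeled sample by a small subsample from which all the labels can be recovered. The scheme is \emph{proper} if the recovered labeling is always a member of the concept class. The \emph{sample compression conjecture}~\cite{FlWa,Wa} predicts that every class of VC-dimension $d$ has a scheme of size $O(d)$.

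For several families of classes, schemes are known that are proper and have size exactly $d$. Chepoi, Knauer, and Philibert~\cite{ChKnPh} call the existence of such schemes the \emph{strong form} of the conjecture. They also record a much more modest question, which they attribute to Moran. Does every class of VC-dimension $d$ have a proper scheme that removes at least one example from each sample with more than $d$ examples?

In this paper we disprove the strong form and answer this question in the negative. In both cases the failure is by a factor that tends to $2$.

\subsection{Related work}
The first general upper bound, of size $2^{O(d)}$, is due to Moran and Yehudayoff~\cite{MoYe}. Cai et al.~\cite{Cai} recently reduced it to $O(d^2\log^2 d)$. Both schemes use side information, and neither is proper. Chernikov~\cite{Che} then proved that proper schemes of size $2^{O(d)}$ always exist.

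Proper labeled schemes of size $d$ were constructed by Floyd and Warmuth~\cite{FlWa} for maximum classes and by Moran and Warmuth~\cite{MoWa} for ample classes. Chepoi, Knauer, and Philibert~\cite{ChKnPh} extended this to the topes of complexes of oriented matroids (COMs)~\cite{BaChKn}. Proper schemes for balls in graphs are studied in~\cite{BHMR}. For geometric classes, Ben-David and Litman~\cite{BDLi} treated hyperplane arrangements, and Johnson and Laskowski~\cite{JoLa} treated families definable in o-minimal structures. A scheme for a class is also a scheme for each of its subclasses, but properness may be lost. As observed in~\cite{ChKnPh}, these results therefore give only improper schemes for subclasses.

Much less is known about lower bounds. P\'alv\"olgyi and Tardos~\cite{PaTa} found a class of VC-dimension $2$ with no \emph{unlabeled} scheme of size $2$. An earlier example for proper unlabeled schemes is due to Neylon~\cite{Ney}. For labeled schemes, no class is known to need more than $d$ examples, see~\cite{Cai}, and we are not aware of an earlier such example in the proper case either.

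\subsection{Labeled sample compression schemes}
We use the language of sign vectors, as in~\cite{ChKnPh}, and write $[n]=\{1,\dots,n\}$. A \emph{concept class} on a finite \emph{universe} $U$ is a nonempty set $\C\subseteq\{-1,+1\}^U$. A \emph{sample} is a vector $S\in\{-1,0,+1\}^U$. Its \emph{support} is $\uS=\{e\in U:S_e\ne0\}$, and its \emph{examples} are the pairs $(e,S_e)$ with $e\in\uS$. We write $S\le S'$ if $S'$ agrees with $S$ on $\uS$. The set $\Sam(\C)$ of \emph{realizable samples} consists of all $S$ such that $S\le C$ for some $C\in\C$.

\begin{definition}[Labeled sample compression schemes]\label{def:scheme}
A \emph{labeled sample compression scheme with $Q$ messages} for $\C$ consists of a map $\alpha:\Sam(\C)\to\Sam(\C)\times[Q]$ and a map $\beta$ from the image of $\alpha$ to $\{-1,+1\}^U$, such that
\[
S'\le S\le\beta(S',\sigma)\qquad\text{whenever }\alpha(S)=(S',\sigma).
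\]
Its \emph{size} is the largest number of examples in such a subsample $S'$. The scheme is \emph{proper} if all values of $\beta$ lie in $\C$. It \emph{shrinks} $S$ if $S'\ne S$.
\end{definition}

The message $\sigma$ represents $\log_2Q$ bits of side information, which we do not count in the size. For $Q=1$ we recover the definition of~\cite{ChKnPh}. A lower bound that holds for every $Q$ applies to all the usual ways of measuring a scheme.

\subsection{Our results}
Our main result determines the number of examples needed to compress sets of regions of a hyperplane arrangement properly.

\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{itemize}
\item[(i)] For every $Q\ge1$ there is a set $\C$ of topes of an affine hyperplane arrangement in $\R^d$ such that $\vcd(\C)=d$ and every proper labeled sample compression scheme for $\C$ with $Q$ messages has size at least $2d-1$.
\item[(ii)] Every nonempty set of topes of an affine hyperplane arrangement in $\R^d$ has a proper labeled sample compression scheme of size at most $2d-1$ with $(2d)^{2d-1}$ messages.
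\end{itemize}
\end{theorem}

\begin{corollary}
The strong form of the sample compression conjecture fails in every VC-dimension $d\ge2$, even for subclasses of realizable COMs of VC-dimension $d$.
\end{corollary}

The classes in (i) have improper schemes of size $d$ without side information, so the additional $d-1$ examples are needed only for properness.

Theorem~\ref{thm:main} does not yet answer Moran's question, since a scheme that shrinks every large sample cannot in general be iterated. The answer is given by our second result.

\begin{theorem}\label{thm:shrink}
For all $d\ge2$ and $Q\ge1$ there is a concept class $\D$ with
\[
d\le\vcd(\D)\le d+\log_{4/3}(16d^2Q+1)
\]
such that every proper labeled sample compression scheme for $\D$ with $Q$ messages fails to shrink some realizable sample with $2d$ examples.
\end{theorem}

For $Q=1$ and $d\ge40$ the VC-dimension $D$ of this class is smaller than $2d$. For fixed $Q$ we have $2d=2D-O(\log D)$.

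Finally, the upper bound $2d-1$ does not depend on linearity.

\begin{theorem}\label{thm:definable}
Let $\Phi\subseteq\R^d\times\R^m$ be semialgebraic or, more generally, definable in an o-minimal expansion of the real field. For $x\in\R^d$ and $e\in\R^m$ put $(C_x)_e=+1$ if $(x,e)\in\Phi$ and $(C_x)_e=-1$ otherwise. There is a number $Q$, depending only on $\Phi$, such that for all finite nonempty sets $P\subseteq\R^d$ and $U\subseteq\R^m$ the class $\{C_x|_U:x\in P\}$ has a proper labeled sample compression scheme of size at most $2d-1$ with $Q$ messages.
\end{theorem}

The lower bounds are the main contribution of the paper. They use the digital nets of Faure~\cite{Fa}. Boxes of equal volume and varying shape are a classical tool in discrepancy theory, and Pach and Tardos~\cite{PachTa} used them for lower bounds on $\varepsilon$-nets. The upper bounds adapt the vertical decomposition of Chazelle, Edelsbrunner, Guibas, and Sharir~\cite{CEGS}. The fact that a cell of this decomposition is defined by at most $2d$ hyperplanes appears in the work of Ezra, Har-Peled, Kaplan, and Sharir~\cite{EHKS}.

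We do not settle the $O(d)$ conjecture, for proper or for improper schemes. Our lower bounds are linear in $d$, and they say nothing about improper schemes.

\section{Preliminaries}

\subsection{VC-dimension}
A set $X\subseteq U$ is \emph{shattered} by $\C$ if every vector of $\{-1,+1\}^X$ is the restriction of a concept of $\C$. The \emph{VC-dimension} $\vcd(\C)$ is the largest cardinality of a shattered set.

\subsection{Arrangements and their topes}
An \emph{affine hyperplane arrangement} in $\R^d$ is given by a finite family $(f_e)_{e\in U}$ of nonconstant affine functions. A point $x$ at which none of them vanishes defines the \emph{tope} $C_x=(\operatorname{sign}f_e(x))_{e\in U}$. The set of all topes is the set of topes of a realizable COM~\cite{BaChKn}. It has VC-dimension at most $d$, so by~\cite{ChKnPh} it has a proper scheme of size $d$. Any set of topes can be written as $\{C_x:x\in P\}$, where the finite set $P$ contains one point of each of the corresponding regions.

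\subsection{Digital nets}
Fix $d\ge2$, a prime $b\ge d$, and an integer $N\ge d$. Put $M=b^N$. We identify $\F_b$ with $\{0,\dots,b-1\}$ and $\Z_M$ with $\{0,\dots,M-1\}$. For a polynomial $f\in\F_b[t]$ of degree less than $N$ and for $i\in[d]$, write
\[
f=\sum_{r=0}^{N-1}a_{i,r}(t-i)^r\qquad\text{and}\qquad x_i(f)=\sum_{r=0}^{N-1}a_{i,r}\,b^{N-1-r}\in\{0,\dots,M-1\}.
\]
Let $P$ be the set of all points $(x_1(f),\dots,x_d(f))$. Each map $x_i$ is injective, so $|P|=M$. The following property is due to Faure~\cite{Fa}. We include its short proof.

\begin{lemma}\label{lem:net}
Let $j_1,\dots,j_d$ be nonnegative integers with sum $N$, and let $c_i$ be integers with $0\le c_i<b^{j_i}$. Then the box $\prod_{i=1}^d\big[c_ib^{N-j_i},(c_i+1)b^{N-j_i}\big)$ contains exactly one point of $P$.
\end{lemma}

\begin{proof}
The condition on the $i$th coordinate prescribes $a_{i,0},\dots,a_{i,j_i-1}$, that is, the residue of $f$ modulo $(t-i)^{j_i}$. Since $b\ge d$, these moduli are pairwise coprime, and their degrees add up to $N$. By the Chinese remainder theorem, exactly one polynomial of degree less than $N$ has the prescribed residues.
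\end{proof}

\section{Auxiliary results}

From now on we fix an integer $n\ge d+2$ and take $N=(d+1)n$. The value of $n$ will be chosen large in terms of $d$ and $Q$.

\subsection{The class $\C_{d,n}$}
Let $U=[d]\times[M-1]$. To the element $(i,\theta)\in U$ we assign the affine function $x_i-\theta+\frac12$. Thus for $x\in\{0,\dots,M-1\}^d$ we have
\[
(C_x)_{(i,\theta)}=+1\iff x_i\ge\theta .
\]
The tope graph of this arrangement is a $d$-dimensional grid. We keep only the topes given by the net, and put $\C_{d,n}=\{C_x:x\in P\}$.

\begin{lemma}\label{lem:vc}
The class $\C_{d,n}$ has VC-dimension $d$. It has an improper labeled sample compression scheme of size $d$ with one message.
\end{lemma}

\begin{proof}
If $\theta<\theta'$, then no concept is negative on $(i,\theta)$ and positive on $(i,\theta')$. Hence a shattered set has at most one element for each $i$. By Lemma~\ref{lem:net}, applied with all $j_i\ge1$, the leading digits of the $d$ coordinates of a point of $P$ can be prescribed arbitrarily. So $\{(i,b^{N-1}):i\in[d]\}$ is shattered.

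To compress a realizable sample, keep for each $i$ the positive example $(i,\theta_i)$ with the largest $\theta_i$. If there is none, put $\theta_i=0$. The tope of the grid point $(\theta_1,\dots,\theta_d)$ agrees with the sample.
\end{proof}

\subsection{Random boxes}
A \emph{shape} is an element of
\[
J=\{j\in\Z^d:\ j_i\ge n\text{ for all }i,\ \ j_1+\dots+j_d=N\}.
\]
For a shape $j$ put $\ell_i=2b^{N-j_i}$, so that $\ell_i/M=2b^{-j_i}\le2^{1-n}$.

\begin{definition}[Random boxes and their walls]\label{def:box}
Choose $j\in J$ and $u\in\Z_M^d$ uniformly and independently. The \emph{random box} is
\[
B=\prod_{i=1}^d\{u_i,u_i+1,\dots,u_i+\ell_i-1\}\subseteq\Z_M^d ,
\]
where sums are taken modulo $M$. Its \emph{walls} are the elements of $W=[d]\times\{0,1\}$. The \emph{position} of the wall $(i,0)$ is $u_i$, and the position of the wall $(i,1)$ is $v_i=u_i+\ell_i\in\Z_M$. The box is \emph{straight} if, as integers, $1\le u_i$ and $u_i+\ell_i\le M-1$ for all $i$.
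\end{definition}

We work modulo $M$ only in order to have exact translation invariance. A straight box is an ordinary box. It defines a sample $S(B)$ with $2d$ examples, one for each wall: the label is $+1$ on $(i,u_i)$ and $-1$ on $(i,v_i)$. For $x\in P$ we have
\begin{equation}\label{eq:consistent}
S(B)\le C_x\iff x\in B .
\end{equation}

\begin{lemma}\label{lem:straight}
The random box is straight with probability at least $\frac12$. Every straight box contains a point of $P$, so $S(B)\in\Sam(\C_{d,n})$.
\end{lemma}

\begin{proof}
Given $j$, the $i$th condition for straightness fails for $\ell_i+1\le2\ell_i$ values of $u_i$. So the box fails to be straight with probability at most $d\,2^{2-n}\le d\,2^{-d}\le\frac12$.

A set of $2b^{N-j_i}$ consecutive integers contains all integers of some interval $[cb^{N-j_i},(c+1)b^{N-j_i})$ with $c\in\Z$. Hence a straight box contains the integer points of a box as in Lemma~\ref{lem:net}.
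\end{proof}

\section{The main results}

\subsection{The main idea}
By~\eqref{eq:consistent}, a proper reconstructor must find a point of $P$ inside $B$. The volume of $B$ is chosen so that it contains only $2^d$ points of $P$ on average.

A second wall in a given direction cannot enlarge a shattered set. It does, however, carry information that the first wall lacks, namely the length of the box in that direction. If one length is unknown, the reconstructor can recover it from the volume. If two lengths are unknown, it knows only their product, and about $n$ shapes remain possible. Boxes with a common corner and very different shapes rarely share a point of $P$, so no single point is a good guess. The \emph{guessing lemma} makes this precise and yields Theorem~\ref{thm:main}(i).

For Theorem~\ref{thm:shrink} we must also defeat the $2d$ subsamples that omit just one wall. Since there are so few of them, this can be done at a logarithmic cost in VC-dimension.

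\subsection{The guessing lemma}
Let $A\subseteq W$. A \emph{guess based on $A$} is a map $g:\Z_M^A\to P$. We write $g(B)$ for its value at the positions of the walls of $B$ that belong to $A$. Put
\[
\varepsilon=\sqrt{3d\,2^d/n}.
\]

\begin{lemma}\label{lem:guess}
If $|A|\le2d-2$, then $\Pr[g(B)\in B]\le\varepsilon$ for every guess $g$ based on $A$.
\end{lemma}

\begin{proof}
At least two walls are missing from $A$. We distinguish two cases.

\medskip\noindent
\textbf{Case 1:} for some $i$, neither $(i,0)$ nor $(i,1)$ belongs to $A$. Condition on $j$ and on all $u_h$ with $h\ne i$. Then $g(B)$ is fixed, while $u_i$ is still uniform. Hence $\Pr[g(B)\in B]\le2^{1-n}\le n^{-1/2}\le\varepsilon$.

\medskip\noindent
\textbf{Case 2:} $A$ contains a wall in every direction. Then it contains exactly one wall in at least two directions. To simplify the notation, suppose that $1$ and $2$ are such directions. For $i=1,2$ let $z_i$ be the position of the wall of $A$ in direction $i$, and for $i\ge3$ let $z_i=u_i$.

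Given $j$, the vector $z$ is a fixed translate of $u$. So $z$ is uniform in $\Z_M^d$ and independent of $j$. The box $B$ is determined by $(z,j)$. The positions of the walls in $A$, and hence $g(B)$, are determined by
\[
Y=(z,j_3,\dots,j_d).
\]

Call two shapes equivalent if they agree in the coordinates $3,\dots,d$, and let $L\subseteq J$ be the equivalence class of $j$. Given $Y$, the shape $j$ is uniform in $L$. Choose a second shape $j'$ uniformly in $L$, using fresh randomness, and let $B'$ be the box determined by $(z,j')$. Given $Y$, the boxes $B$ and $B'$ are independent and identically distributed. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\Pr[g(B)\in B]^2\le\E\Big[\Pr[g(B)\in B\mid Y]^2\Big]=\Pr[g(B)\in B\cap B']\le\E\,|P\cap B\cap B'| .
\end{equation}

Now condition on $j$ and $j'$. In each direction, the sides of $B$ and $B'$ share an endpoint and extend from it in the same way, so one contains the other. Thus $B\cap B'$ is a uniformly random translate of a box with side lengths $2b^{N-\max(j_i,j_i')}$. Since $j_1+j_2=j_1'+j_2'$ and $j_i=j_i'$ for $i\ge3$, we have
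\[
\sum_{i=1}^d\max(j_i,j_i')=N+|j_1-j_1'| .
\]
So each of the $b^N$ points of $P$ lies in $B\cap B'$ with conditional probability $2^db^{-N-|j_1-j_1'|}$. Therefore
\begin{equation}\label{eq:first}
\E\,|P\cap B\cap B'|=2^d\;\E\big[b^{-|j_1-j_1'|}\big].
\end{equation}

The shapes in $L$ have distinct first coordinates, and $\sum_{h\in\Z}b^{-|h|}\le3$. Hence the expectation on the right of~\eqref{eq:first} is at most $3\,\E[1/|L|]$. The quantity $\E[1/|L|]$ is the number of equivalence classes divided by $|J|$. Subtracting $n$ from each coordinate identifies $J$ with the set of nonnegative integer vectors with sum $n$. This gives
\[
\E[1/|L|]=\binom{n+d-2}{d-2}\Big/\binom{n+d-1}{d-1}=\frac{d-1}{n+d-1}\le\frac dn .
\]
Together with~\eqref{eq:cs} and~\eqref{eq:first}, this yields $\Pr[g(B)\in B]^2\le3d\,2^d/n=\varepsilon^2$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
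Choose $n>12d\cdot32^dQ^2$, so that $4^dQ\varepsilon<\frac12$. By Lemma~\ref{lem:vc}, the class $\C_{d,n}$ has VC-dimension $d$. Suppose that it has a proper scheme $(\alpha,\beta)$ of size at most $2d-2$ with $Q$ messages.

For $A\subseteq W$ with $|A|\le2d-2$ and $\sigma\in[Q]$ we define a guess $g_{A,\sigma}$ based on $A$. Given positions for the walls in $A$, form the sample $S'$ with label $+1$ on $(i,u_i)$ for $(i,0)\in A$ and label $-1$ on $(i,v_i)$ for $(i,1)\in A$. If this sample is well defined and $(S',\sigma)$ lies in the image of $\alpha$, then by properness $\beta(S',\sigma)=C_x$ for some $x\in P$, and the guess is $x$. Otherwise the guess is a fixed point of $P$.

Let $B$ be straight. By Lemma~\ref{lem:straight} the sample $S(B)$ is realizable. Write $\alpha(S(B))=(S',\sigma)$, and let $A$ be the set of walls whose examples are kept in $S'$. Then $|A|\le2d-2$ and $S(B)\le\beta(S',\sigma)$. By~\eqref{eq:consistent}, $g_{A,\sigma}(B)\in B$.

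There are at most $4^dQ$ pairs $(A,\sigma)$. Lemmas~\ref{lem:straight} and~\ref{lem:guess} now give
\[
\tfrac12\le\Pr[B\text{ is straight}]\le\sum_{A,\sigma}\Pr[g_{A,\sigma}(B)\in B]\le4^dQ\varepsilon<\tfrac12,
\]
a contradiction.
\end{proof}

\begin{remark}
If infinite universes and finite samples are allowed, one class works for all $Q$. Place the classes $\C_{d,n}$, $n\ge d+2$, on disjoint universes, and extend each concept by $-1$ outside its own universe. A shattered set lies in one of these universes, so the VC-dimension is still $d$. The sample $S(B)$ has a positive example, so every concept that agrees with it comes from the same $\C_{d,n}$. Hence the union has no proper scheme of size $2d-2$ with finitely many messages.
\end{remark}

\subsection{Samples that cannot be shrunk}
We now give each concept an additional \emph{color}, and we let each wall exclude some of the colors.

\begin{proof}[Proof of Theorem~\ref{thm:shrink}]
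Put $\kappa=8dQ$ and $K=2d\kappa+1=16d^2Q+1$. Choose $n>48d\cdot32^dQ^2$, so that $4^dQ\varepsilon<\frac14$. The universe of $\D$ consists of all quadruples $(i,s,\theta,Z)$ with $(i,s)\in W$, $\theta\in[M-1]$, and $Z\subseteq[K]$. For each point $x\in P$ and each color $\tau\in[K]$, the class $\D$ has a concept $D_{x,\tau}$ with the following labels:
\begin{itemize}
\item the label of $(i,0,\theta,Z)$ is $+1$ if and only if $x_i\ge\theta$ and $\tau\notin Z$;
\item the label of $(i,1,\theta,Z)$ is $+1$ if and only if $x_i<\theta$ and $\tau\notin Z$.
\end{itemize}

\medskip\noindent
\textbf{The VC-dimension.}
The elements $(i,0,\theta,\varnothing)$ carry a copy of $\C_{d,n}$, so $\vcd(\D)\ge d$. Let $X$ be a shattered set with $k$ elements, of which $k_i$ have first entry $i$. The restriction of $D_{x,\tau}$ to $X$ is determined by $\tau$ and, for each $i$, by the position of $x_i$ relative to at most $k_i$ thresholds. Since $h+1\le\frac43\left(\frac32\right)^h$ for all integers $h\ge0$, we get
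\[
2^k\le K\prod_{i=1}^d(k_i+1)\le K\left(\tfrac43\right)^d\left(\tfrac32\right)^k .
\]
Hence $\left(\frac43\right)^{k-d}\le K$, which is the claimed bound.

\medskip\noindent
\textbf{The samples.}
Let $B$ be the random box. Independently of $B$, choose uniformly a partition $\Pi$ of $[K]$ into a singleton $\{\tau_0\}$ and $2d$ sets $Z_w$, $w\in W$, each of size $\kappa$. If $B$ is straight, let $S(B,\Pi)$ be the sample with label $+1$ on the $2d$ elements
\[
(i,0,u_i,Z_{(i,0)})\quad\text{and}\quad(i,1,v_i,Z_{(i,1)}),\qquad i\in[d].
\]
Then $S(B,\Pi)\le D_{x,\tau}$ if and only if $x\in B$ and $\tau=\tau_0$. In particular, $S(B,\Pi)$ is realizable by Lemma~\ref{lem:straight}.

\medskip\noindent
\textbf{The contradiction.}
Suppose that a proper scheme with $Q$ messages shrinks all these samples. As in the previous proof, for every $A\subsetneq W$ and $\sigma\in[Q]$ the reconstructor defines a pair $(x_{A,\sigma},\tau_{A,\sigma})\in P\times[K]$. This pair depends only on the positions of the walls $w\in A$ and on the sets $Z_w$, $w\in A$. Let $F_{A,\sigma}$ be the event that $x_{A,\sigma}\in B$ and $\tau_{A,\sigma}=\tau_0$. Whenever $B$ is straight, one of these events occurs.

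If $|A|\le2d-2$, condition on $\Pi$. Then $x_{A,\sigma}$ is a guess based on $A$, and Lemma~\ref{lem:guess} gives $\Pr[F_{A,\sigma}]\le\varepsilon$.

If $|A|=2d-1$, condition on $B$ and on the sets $Z_w$, $w\in A$. Then $\tau_{A,\sigma}$ is fixed, while $\tau_0$ is uniform among the $\kappa+1$ remaining colors. So $\Pr[F_{A,\sigma}]\le1/(\kappa+1)$.

There are $2d$ sets $A$ of the second kind. Therefore
\[
\tfrac12\le\Pr[B\text{ is straight}]\le4^dQ\varepsilon+\frac{2dQ}{8dQ+1}<\tfrac14+\tfrac14,
\]
a contradiction.
\end{proof}

\subsection{The labeled compression scheme}
We turn to Theorem~\ref{thm:main}(ii). Let $\C=\{C_x:x\in P\}$, where $P$ is now an arbitrary finite nonempty set of points avoiding the hyperplanes of an arrangement $(f_e)_{e\in U}$ in $\R^d$. Fix linear orders on $U$ and on $P$.

\medskip\noindent
\textbf{Compression.}
Let $S\in\Sam(\C)$ and choose $p\in P$ with $S\le C_p$. For $e\in\uS$ put $\varphi^d_e=S_ef_e$. A point $x\in P$ satisfies $S\le C_x$ if and only if $\varphi^d_e(x)\ge0$ for all $e\in\uS$.

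We eliminate the coordinates one at a time. Suppose that for some $r\in[d]$ we have affine functions $\varphi^r_e$, $e\in\uS$, which depend only on $x_1,\dots,x_r$ and are nonnegative at $p$. Write
\[
\varphi^r_e=\lambda_ex_r+\psi_e(x_1,\dots,x_{r-1}).
\]
At level $r$, call $e$ a \emph{floor} if $\lambda_e>0$ and a \emph{ceiling} if $\lambda_e<0$. In both cases put $h_e=-\psi_e/\lambda_e$. The inequality $\varphi^r_e\ge0$ reads $x_r\ge h_e$ for a floor and $x_r\le h_e$ for a ceiling.

Let $e_r^-$ be a floor maximizing $h_e(p)$, and let $e_r^+$ be a ceiling minimizing $h_e(p)$. If there is no floor, or no ceiling, the corresponding entry is left blank. Define
\[
\varphi^{r-1}_e=\begin{cases}
h_{e_r^-}-h_e&\text{if $e$ is a floor},\\
h_e-h_{e_r^+}&\text{if $e$ is a ceiling},\\
\psi_e&\text{otherwise.}
\end{cases}
\]
These functions depend only on $x_1,\dots,x_{r-1}$ and are nonnegative at $p$, so the construction continues.

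The compressor keeps the examples that occur in the list
\[
\Lambda=(e_d^-,e_d^+,\dots,e_2^-,e_2^+,e_1^-),
\]
which has $2d-1$ entries. The message tells, for each entry, whether it is blank and, if not, which of the kept examples it is. So $(2d)^{2d-1}$ messages suffice.

\medskip\noindent
\textbf{Reconstruction.}
The function $\varphi^{r-1}_e$ is determined by $\varphi^r_e$, $\varphi^r_{e_r^-}$, and $\varphi^r_{e_r^+}$. Hence the reconstructor can compute $\varphi^r_e$ for all $r\in[d]$ and all $e$ in $\Lambda$. Let $R$ be the set of all $x\in P$ such that
\[
\varphi^r_{e_r^-}(x)\ge0\quad(1\le r\le d)\qquad\text{and}\qquad\varphi^r_{e_r^+}(x)\ge0\quad(2\le r\le d),
\]
where conditions with a blank entry are omitted. The set $R$ contains $p$. The reconstructor returns $C_y\in\C$, where $y$ is the first point of $R$ among those with the smallest first coordinate.

\medskip\noindent
\textbf{Correctness.}
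We show by induction on $r$ that $\varphi^r_e(y)\ge0$ for all $e\in\uS$. For $r=d$ this gives $S\le C_y$.

At level $1$ the functions $h_e$ and $\psi_e$ are constants. For a floor we have $y_1\ge h_{e_1^-}\ge h_e$. For a ceiling we have $y_1\le p_1\le h_e$. In the remaining case $\varphi^1_e(y)=\varphi^1_e(p)\ge0$.

Let $r\ge2$. If $e$ is a floor at level $r$, then $y_r\ge h_{e_r^-}(y)\ge h_e(y)$. Here the first inequality holds because $y\in R$, and the second because $\varphi^{r-1}_e(y)\ge0$. Ceilings are symmetric, and in the remaining case $\varphi^r_e=\varphi^{r-1}_e$. This concludes the proof of Theorem~\ref{thm:main}.

\subsection{Definable classes}
In this subsection, ``definable'' refers to a fixed o-minimal expansion of the real field. We use the \emph{uniform finiteness theorem}~\cite[Chapter~3]{vdD}: in a definable family of subsets of $\R$, the number of connected components is bounded. For $\Psi\subseteq\R^r\times\R^s\times\R^m$ we write $\Psi(c,e)=\{x\in\R^r:(x,c,e)\in\Psi\}$.

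\begin{lemma}\label{lem:definable}
Let $r\ge1$ and let $\Psi\subseteq\R^r\times\R^s\times\R^m$ be definable. There are a finite set $\Sigma$ and a map $\gamma$ with the following property. Let $P\subseteq\R^r$ and $\varnothing\ne E\subseteq\R^m$ be finite, let $c\in\R^s$, and suppose that $V=P\cap\bigcap_{e\in E}\Psi(c,e)$ is nonempty. Then there are $e_1,\dots,e_{2r-1}\in E$ and $\sigma\in\Sigma$ such that $\gamma(P,c,e_1,\dots,e_{2r-1},\sigma)\in V$.
\end{lemma}

\begin{proof}
We use induction on $r$, for all $s$ simultaneously. Write points of $\R^r$ as $(x',t)$ with $t\in\R$. By uniform finiteness there is a number $a_0$ such that every set $\{t:(x',t)\in\Psi(c,e)\}$ has at most $a_0$ components. Let $I_a(x',c,e)$ be the $a$th component from the left, or the empty set if there are fewer than $a$. For each $a$, these intervals form a definable family.

Pick $(p',t_0)\in V$. For $e\in E$ let $I(e)$ be the component $I_a(p',c,e)$ that contains $t_0$. The sets $I(e)\cap(-\infty,t_0]$ are nested, and we let $e^-$ give the smallest one. Similarly, let $e^+$ give the smallest of the sets $I(e)\cap[t_0,\infty)$. Let $a^-,a^+\in[a_0]$ be the indices of the components $I(e^-)$ and $I(e^+)$.

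If $r=1$, then $I(e^-)$ is determined by $c$, $e^-$, and $a^-$. Let $\gamma$ return the smallest point of $P\cap I(e^-)$. This point is at most $t_0$, so it lies in $I(e)$ for every $e\in E$.

Let $r\ge2$. Put $c'=(c,e^-,e^+)$ and
\[
H(x')=I_{a^-}(x',c,e^-)\cap I_{a^+}(x',c,e^+).
\]
Define $\Psi'$ by letting $x'\in\Psi'(c',e)$ if and only if $\{x'\}\times H(x')\subseteq\Psi(c,e)$. The set $\Psi'$ is definable and depends only on $\Psi$, $a^-$, and $a^+$. Let $P'$ be the set of all $x'$ such that $(x',t)\in P$ for some $t\in H(x')$.

We have $t_0\in H(p')=I(e^-)\cap I(e^+)\subseteq I(e)$ for all $e\in E$. Hence $p'$ belongs to $V'=P'\cap\bigcap_{e\in E}\Psi'(c',e)$. By the induction hypothesis, a point $y'\in V'$ is determined by $P'$, $c'$, a list of $2r-3$ elements of $E$, and an element $\sigma'$ of a finite set depending only on $\Psi'$.

Add $e^-$ and $e^+$ to this list and put $\sigma=(a^-,a^+,\sigma')$. Together with $P$ and $c$, these data determine $H$, $P'$, and $y'$. Let $\gamma$ return $(y',t)$, where $t$ is the smallest element of $H(y')$ with $(y',t)\in P$. This point lies in $V$ by the definition of $\Psi'$.
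\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definable}]
Regard an example $(e,\pm1)$ as a point of $\R^{m+1}$. Apply Lemma~\ref{lem:definable}, with $r=d$ and $s=0$, to the definable set of all $(x,(e,\eta))$ such that $(C_x)_e=\eta$. Take for $E$ the set of examples of a nonzero realizable sample.

The compressor keeps the at most $2d-1$ examples given by the lemma. Its message consists of $\sigma$ and of the order, with repetitions, in which these examples are to be read. The reconstructor returns the concept of the point given by $\gamma$. The zero sample is reconstructed as a fixed concept of the class. Thus $Q=(2d-1)^{2d-1}|\Sigma|$ messages suffice.
\end{proof}

\section{Conclusion}
We have shown that proper labeled compression to $d$ examples is impossible in general, and that a proper scheme may be unable to remove even one example from a sample of almost twice that size. In particular, the theorem of~\cite{ChKnPh} does not pass to subclasses of COMs. For sets of regions of arrangements in $\R^d$, the exact number of examples needed is $2d-1$.

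A large gap remains between our lower bound and the upper bound $2^{O(d)}$ of~\cite{Che}. Can proper schemes require a superlinear number of examples? By Theorem~\ref{thm:definable}, sparse subclasses of a fixed definable family cannot show this, unless their VC-dimension is much smaller than the number of parameters of the family.

The scheme of Theorem~\ref{thm:main}(ii) uses coordinates, and it is not clear how to replace them in a nonrealizable oriented matroid or in an ample class. Does every subclass of the topes of a COM of VC-dimension $d$ have a proper scheme of size $2d-1$, with side information depending only on $d$?

Finally, it is still unknown whether some class of VC-dimension $d$ needs more than $d$ labeled examples when the reconstruction is allowed to be improper.

\end{document}
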